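\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}

\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{re}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the complete list of bi-hamiltonian structures for some integrable systems on the sphere with cubic integral of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a family of systems on the sphere with a cubic integral, including the Goryachev and Dullin--Matveev systems, we find all compatible Poisson bivectors that keep the integrals in involution and are polynomial or rational in the momenta, of any degree. Apart from trivial ones, they form two complex conjugate series, each labelled by a rational function of two variables. We also prove that the known complex separation of variables and its conjugate are the only separations algebraic in the momenta. In particular, no such separation is real.
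\end{abstract}

\section{Introduction}

Let $H_1,H_2$ be integrals in involution with respect to the canonical Poisson bivector $P$ on $T^*\mathcal S^2$. In the bi-hamiltonian approach to the Hamilton--Jacobi equation \cite{fp} one looks for a second bivector $P'$ such that
\begin{equation}\label{main}
[P,P']=0,\qquad [P',P']=0,\qquad \{H_1,H_2\}'=0,
\end{equation}
and takes the eigenvalues of the recursion operator $N=P'P^{-1}$ as separated coordinates. The local solutions of (\ref{main}) depend on arbitrary functions, so in practice one substitutes an ansatz polynomial in the momenta.

Vershilov and Tsiganov \cite{vt09} took $P'=\mathcal L_X(P)$ with $X$ quadratic in the momenta. For five systems with a cubic integral they found a two-parameter complex solution and its conjugate. For one of the five, the Goryachev--Chaplygin top, they also found a real solution. Further bivectors, quadratures and deformations were obtained in \cite{ts11,kt11}. The construction was extended in \cite{vt12} to the systems of Valent \cite{val}, and the Goryachev system was integrated in sigma-functions in \cite{bef}.

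These are existence results. They leave open whether a larger ansatz gives other separations, and in particular real ones, such as those known for the Kowalevski top and the Chaplygin system \cite{kt11}.

We solve (\ref{main}) completely in the class of bivectors rational in the momenta. There is no bound on the degree, and the coefficients are arbitrary analytic functions on an arbitrarily small domain of the sphere. The answer is Proposition \ref{p-main}. Proposition \ref{p-sep} is the corresponding uniqueness theorem for separated coordinates, and makes no reference to a bivector. Both apply to the systems of \cite{vt09} whose separated curve has genus three, and to their generalizations described in Section 2.

The Hamiltonians, the separated variables and the curve are taken from the papers cited above. It is also known that functions of separated variables produce solutions of (\ref{main}), see \cite{ts10}. Our contribution is the converse.

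The idea of the proof is as follows. A level surface of $H_1,H_2$ is a piece of the theta divisor of a plane quartic, and the two times are two of its three Abelian coordinates. A separation splits the times into sums of functions of one variable. We show by monodromy that it must also split the third coordinate. This step is modelled on Manin's theorem of the kernel \cite{man,and}. Lie's theorem on double translation surfaces \cite{gr76} then leaves two possibilities; see \cite{acss,sch} for the summands of theta divisors. The translation condition on the actions in Section \ref{s-const} is of the kind studied by Brouzet and Fernandes, see \cite{fer,bb}.

\section{A family of integrable systems on the sphere}

Let $G(\lambda,\mu)$ be a polynomial of degree three with cubic part $\lambda^3C(\mu/\lambda)$, where
\[
C(w)=c_0w^3+c_1w^2+c_2w+c_3 .
\]
Let $a$ be a constant. Throughout the paper we assume that
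\begin{equation}\label{hyp}
a\neq0,\qquad C\ \mbox{has three distinct roots.}
\end{equation}
We use coordinates $x=(w,\phi)$, momenta $p=(p_w,p_\phi)$ and the form $\omega=dp_w\wedge dw+dp_\phi\wedge d\phi$. Define $G_k(w,p_\phi)$ by
\[
G(\lambda,p_\phi+w\lambda)=C(w)\lambda^3+G_2\lambda^2+G_1\lambda+G_0,
\]
and put $r=\sqrt{aC(w)}$. The integrals of motion are
\begin{equation}\label{H}
\begin{aligned}
H_1&=\frac1w\left(Cp_w^2+\frac{G_2^2}{4C}-G_1+2r\cos\phi\right),\\
H_2&=r\left(2p_w\sin\phi+\frac{G_2}{C}\cos\phi\right)-G_0-p_\phi H_1 .
\end{aligned}
\end{equation}
For $G=\lambda^3C(\mu/\lambda)-b\lambda$ the Hamiltonian is natural:
\[
H_1=\frac1w\left[Cp_w^2+\left(\frac{C'^2}{4C}-\frac{C''}2\right)p_\phi^2+2r\cos\phi+b\right].
\]
This is the family $q\neq0$ of \cite{val}. The quadratic part of $G$ adds gyroscopic terms, as in \cite{yeh,kt11}.

To recover the five systems of \cite{ts05,vt09}, let $u$ be the height on the unit sphere and put
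\[
w=(u+c)^{2\alpha},\qquad C=4\alpha^2(1-u^2)(u+c)^{6\alpha-2}.
\]
The azimuth of \cite{vt09} is $\phi+\pi/2$, its coupling constant is $4\alpha\sqrt a$, and its cubic integral is $-2\alpha H_2$. The five cases are
\begin{equation}\label{five}
\begin{array}{lllll}
1.&\alpha=1,& c=0,& C=4w^2(1-w)&\mbox{(Goryachev--Chaplygin)},\\[1mm]
2.&\alpha=1/3,& c=0,& C=\frac49(1-w^3)&\mbox{(Goryachev)},\\[1mm]
3.&\alpha=1/6,& c=1,& C=\frac19(2-w^3),&\\[1mm]
4.&\alpha=1/2,& c\in\mathbb R,& C=w\bigl(1-(w-c)^2\bigr)&\mbox{(Dullin--Matveev \cite{dm})},\\[1mm]
5.&\alpha=1/4,& c=1,& C=\frac14w(2-w^2).&
\end{array}
\end{equation}
For $a\ne0$, condition (\ref{hyp}) holds in cases 2, 3, 5, and in case 4 with $c\neq\pm1$.

\subsection{The separated curve}

We recall the known separation in our notation. Put
\[
s_1=-\ii p_w-\frac{G_2}{2C},\qquad s_2=\frac{r\,\e^{\ii\phi}}{C},\qquad
\mathcal A(\lambda)=\lambda^2-s_1\lambda+s_2=(\lambda-\lambda_1)(\lambda-\lambda_2),
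\]
and let $\mu_k=p_\phi+w\lambda_k$, $z_k=(\lambda_k,\mu_k)$. A tilde denotes the substitution $(\phi,p_w)\to(-\phi,-p_w)$, which preserves $H=(H_1,H_2)$ and changes the sign of $\omega$. Finally, let
\[
\Phi_h(\lambda,\mu)=G(\lambda,\mu)+\frac a\lambda+h_1\mu+h_2 .
\]

\begin{prop}\label{p-curve}
We have
\[
\lambda\,\Phi_H(\lambda,p_\phi+w\lambda)=C\,\mathcal A(\lambda)\,\tilde{\mathcal A}(\lambda),\qquad
\omega=\omega_1+\omega_2,\quad \omega_k=-\ii\,d\mu_k\wedge\frac{d\lambda_k}{\lambda_k}.
\]
\end{prop}

\begin{proof}
The first identity amounts to $C(s_1+\tilde s_1)=-G_2$, $Cs_2\tilde s_2=a$ and
\[
C(s_1\tilde s_1+s_2+\tilde s_2)=G_1+wH_1,\qquad
-C(s_1\tilde s_2+\tilde s_1s_2)=G_0+p_\phi H_1+H_2,
\]
which follow from (\ref{H}). For the second one, differentiate
\[
\sum_k\mu_k\frac{d\lambda_k}{\lambda_k}=p_\phi\,d\ln s_2+w\,ds_1
=\ii(p_wdw+p_\phi d\phi)+d(ws_1)+\frac{G_2-C'p_\phi}{2C}\,dw
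\]
and note that $G_2-C'p_\phi$ depends only on $w$.
\end{proof}

Let $\mathcal C_h\subset\mathbb P^2$ be the quartic $\lambda\Phi_h=0$. A point of the level surface $H=h$ is a line $\mu=p_\phi+w\lambda$ together with two of its intersection points $z_1,z_2$ with $\mathcal C_h$. The other two are $\tilde z_1,\tilde z_2$. Differentiating $\Phi_H(z_k)=0$ gives
\begin{equation}\label{dH}
\mu_k\,dH_1+dH_2=-\partial_\lambda\Phi\,d\lambda_k-\partial_\mu\Phi\,d\mu_k,\qquad k=1,2 .
\end{equation}

By (\ref{hyp}), $\mathcal C_h$ meets the line at infinity in four distinct points. Hence it is reduced for every $h$, and smooth for generic $h$. Its holomorphic differentials are
\[
(\Omega_1,\Omega_2,\Omega_3)=\ii\,(\mu,1,\lambda)\,\frac{d\lambda}{\lambda\,\partial_\mu\Phi},
\]
and $\Omega_j=\partial_{h_j}(-\ii\mu\,d\lambda/\lambda)$ for $j=1,2$.

Near a generic point we use $(x,h)$ as complex coordinates in a product $U\times B$ of small polydiscs, with $wC(w)\neq0$ on $U$. We shrink $U$ and $B$ whenever convenient; the identities obtained extend analytically. Fix $x_0\in U$ and define the Abel map
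\[
T(x,h)=(t_1,t_2,t_3)=\sum_{k=1}^2\int_{z_k(x_0,h)}^{z_k(x,h)}(\Omega_1,\Omega_2,\Omega_3).
\]
By Proposition \ref{p-curve}, $\omega-\sum_{j=1}^2dh_j\wedge dt_j$ is a closed multiple of $dh_1\wedge dh_2$. It vanishes on $x=x_0$, so
\[
\omega=dh_1\wedge dt_1+dh_2\wedge dt_2 .
\]
Thus $X_j=\partial/\partial t_j$, $j=1,2$, are the Hamiltonian vector fields of $H_j$. The \emph{slope} of a direction on a level surface is $dt_1/dt_2$. The direction in which only $z_k$ moves has slope $\mu_k$. By Abel's theorem, the direction in which only one point $\tilde z_k$ of the other pair moves has slope $\tilde\mu_k$.

\subsection{Functions rational in the momenta}

Let $\mathcal M$ be the field of meromorphic functions on $U$, and let $\mathcal F=\mathcal M(p_w,p_\phi)$. A holomorphic function on $U\times B$ is \emph{admissible} if it is algebraic over $\mathcal F$, or equivalently over $\mathcal M(h_1,h_2)$. Admissible functions are algebraic in $h$ for generic fixed $x$, and the fields $X_j$ preserve admissibility.

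\begin{prop}\label{p-int}
If $g\in\mathcal F$ is constant on the level surfaces, then $g$ is a rational function of $H_1,H_2$. If in addition $g\,X_1\wedge X_2$ is polynomial in the momenta, then $g$ is a polynomial in $H_1,H_2$.
\end{prop}

\begin{proof}
We need two observations. First, by (\ref{dH}), $dH_1\wedge dH_2\neq0$ whenever $z_1,z_2$ are distinct smooth points of $\mathcal C_h$. This holds on every level surface outside a curve. Second, for fixed $x$ the map $H_x:p\mapsto H(x,p)$ is finite and onto. Indeed, the leading forms $H_1^0$ and $-c_0p_\phi^3-p_\phi H_1^0$ of the integrals have no common zero $p\ne0$.

Fixing a generic $x$ shows that $g$ is algebraic over $\CC(h)$. Let $Y\to\CC^2$ be the normalization of the $h$-plane in $\CC(h,g)$. For generic $x$ the map $H_x$ factors through a finite surjection $\CC^2\to Y$.

Suppose that $g$ is not rational. Since $\CC^2$ is simply connected, $Y$ is ramified over some point $h^*$. Then $H_x$ has a critical point over $h^*$ for every generic $x$. These points fill a two-dimensional piece of the surface $H=h^*$ which projects onto an open subset of $U$. At a generic point of this piece $dH_1\wedge dH_2\ne0$ and the projection to $U$ is a local isomorphism. So $H_x$ is regular there, a contradiction.

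Finally, by the two observations, a polar curve of $g$ in the $h$-plane would give a pole of $g\,X_1\wedge X_2$ over a generic $x$.
\end{proof}

\section{Construction of the second Poisson bivector}

From now on a \emph{solution} is a bivector with entries in $\mathcal F$ which satisfies (\ref{main}). This class contains the solutions of the ansatz of \cite{vt09} with analytic coefficients, for every degree of $X$.

\subsection{Trivial solutions}

For a constant $\varepsilon$ and a rational function $g$, the bivector
\begin{equation}\label{triv}
P'=\varepsilon P+g(H_1,H_2)\,X_1\wedge X_2
\end{equation}
is a solution. Indeed, the $X_j$ commute and preserve $P$ and $g$, and the Hamiltonian field of $g$ lies in their span. The only eigenvalue of $N$ is $\varepsilon$, so (\ref{triv}) gives no separated coordinates.

\subsection{Generic solutions}

For a rational function $f(\lambda,\mu)$ define $P_f$ and $\tilde P_f$ by
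\[
\{\lambda_k,\mu_k\}_f=\ii\lambda_kf(\lambda_k,\mu_k),\qquad
\{\tilde\lambda_k,\tilde\mu_k\}^{\sim}_f=-\ii\tilde\lambda_kf(\tilde\lambda_k,\tilde\mu_k),
\]
all brackets between different points being zero. Each is a sum of bivectors on two two-dimensional factors, hence Poisson. They depend linearly on $f$ and equal $P$ for $f=1$, hence are compatible with $P$. The integrals are in involution by (\ref{dH}) and its tilde version.

To return to the initial variables, write
\[
f(\lambda,p_\phi+w\lambda)\equiv f_0+f_1\lambda\pmod{\mathcal A(\lambda)},\qquad f_0,f_1\in\mathcal F .
\]
From $w=(\mu_1-\mu_2)/(\lambda_1-\lambda_2)$ and $p_\phi=(\lambda_1\mu_2-\lambda_2\mu_1)/(\lambda_1-\lambda_2)$ we get
\begin{equation}\label{Pf}
\begin{array}{lll}
\{\ln s_2,p_\phi\}_f=\ii f_0,\quad&\{\ln s_2,w\}_f=\ii f_1,&\{s_1,s_2\}_f=0,\\[1mm]
\{s_1,p_\phi\}_f=-\ii s_2f_1,&\{s_1,w\}_f=\ii(f_0+s_1f_1),\quad&\{w,p_\phi\}_f=0 .
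\end{array}
\end{equation}
So $P_f$ and $\tilde P_f$ are solutions.

\subsection{The complete list}

Our main results are the following two statements.

\begin{prop}\label{p-main}
Assume (\ref{hyp}). Every solution of (\ref{main}) rational in the momenta is either of the form (\ref{triv}), or equals $P_f$ or $\tilde P_f$ for a nonconstant rational function $f(\lambda,\mu)$. These three classes are disjoint.

The solution is polynomial in the momenta if and only if $g\in\CC[H_1,H_2]$ in the first case, and $f\in\CC[\lambda,\lambda^{-1},\mu]$ in the other two.
\end{prop}

We call $q_1,q_2$ \emph{separated coordinates} if they are independent on the level surfaces and can be completed to local canonical variables $(q_k,p_k)$ with $p_k=p_k(q_k,H_1,H_2)$.

\begin{prop}\label{p-sep}
Assume (\ref{hyp}), and let $q_1,q_2$ be admissible separated coordinates. After renumbering, either
\[
q_k=q_k(\lambda_k,H_1,H_2),\ \ k=1,2,\qquad\mbox{or}\qquad q_k=q_k(\tilde\lambda_k,H_1,H_2),\ \ k=1,2 .
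\]
Suppose moreover that $G$ and $a$ are real, and consider a real domain where $aC(w)>0$. Then $q_1,q_2$ are neither both real nor complex conjugate to each other, and every real solution of (\ref{main}) rational in the momenta has the form (\ref{triv}).
\end{prop}

Nothing is assumed about the conjugate momenta $p_k$. The proofs occupy Sections 4--6.

\begin{re}
The two-parameter bivector of \cite{vt09} corresponds to $f$ in the span of $\lambda$ and $\mu$. Even the quadratic ansatz has more solutions. For $f=1/\lambda$ we have $f_0=s_1/s_2$ and $f_1=-1/s_2$, so $P_{1/\lambda}$ is linear in the momenta. By the Poincar\'e lemma it equals $\mathcal L_X(P)$ with $X$ at most quadratic. The bracket $\{\phi,w\}_f=-1/s_2$ depends on $\phi$, so $P_{1/\lambda}$ is not in the list of \cite{vt09}. The reciprocal coordinates themselves occur in \cite{vt12}.
\end{re}

\begin{re}\label{r-gc}
Condition (\ref{hyp}) cannot be dropped. For the Goryachev--Chaplygin top $C$ has a double root and the genus falls to two. The real bivector of \cite{vt09}, whose eigenvalues are Chaplygin's variables, then violates both propositions. By Proposition \ref{p-sep}, no increase of the degree of the ansatz gives an analogue of this bivector in cases 2, 3, 5, or in case 4 with $c\ne\pm1$.
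\end{re}

\section{Abelian integrals on the separated curve}

We use the following published results.
\begin{itemize}
\item[(D)] \cite[\S4]{del} For a smooth projective family over a smooth algebraic variety, the monodromy on rational cohomology is semisimple. The invariant classes come from any smooth compactification of the total space, and their Hodge components are invariant. If a flat map between the rational first homology of two abelian schemes respects the Hodge decomposition, then a multiple of it comes from a homomorphism.
\item[(B)] \cite{bry}, see also \cite[\S2]{bei}. The Radon transform induces an equivalence between the categories of perverse sheaves on $\mathbb P^2$ and on the dual plane, both taken modulo constant sheaves.
\item[(G)] \cite{gr69} For a smooth plane quartic $Q=0$, the quotient $H^1/H^{1,0}$ is the degree five part of the polynomial ring modulo the partial derivatives of $Q$. Under a variation $\delta Q$, the derivative of the holomorphic differential with linear numerator $m$ is represented there by $-m\,\delta Q$.
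\item[(LN)] \cite{ln} The sections of an abelian scheme without constant part form a finitely generated group.
\end{itemize}

\subsection{Monodromy}

Let $\Gamma$ be the fundamental group of the set of $h$ for which $\mathcal C_h$ is smooth. We identify $H_1(\mathcal C_h)$ with $H^1(\mathcal C_h)$ by Poincar\'e duality.

\begin{prop}\label{p-mon}
The group $\Gamma$ acts irreducibly on $H^1(\mathcal C_h,\CC)$. No nonzero flat class lies in $H^{1,0}$, or in $H^{0,1}$, over an open set of $h$. No nonzero class is fixed by a subgroup of finite index.
\end{prop}

\begin{proof}
The curves $\mathcal C_h$ are the preimages of the lines $\nu+h_1\mu+h_2=0$ under the map
\[
(\lambda,\mu)\mapsto(\mu,\nu),\qquad \nu=G(\lambda,\mu)+a/\lambda .
\]
Its degree is $d=4$ if $c_3\neq0$. If $c_3=0$, then $c_2\ne0$ and $d=3$. For generic $\mu$, the function $\nu(\lambda)$ has a pole of order $d-1$ and a simple pole. So the monodromy group of the map is transitive and contains a $(d-1)$-cycle, and is therefore doubly transitive.

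Consequently the direct image of the constant sheaf is generically $\CC\oplus\mathbb L$, with $\mathbb L$ irreducible of rank $d-1\geq2$. For a generic line $L$ we have $H^1(\mathcal C_h,\CC)=H^1(L,j_*\mathbb L)$, where $j$ is the inclusion of the unramified part of $L$. This is the generic stalk of the Radon transform of the intersection complex of $\mathbb L$.

By (B), the representation $H^1(\mathcal C_h,\CC)$ has at most one nontrivial irreducible constituent. The total space of the family is birational to the space of $(\lambda,\mu,h_1)$, so it is rational. By (D) there are no invariants and no trivial constituents. This proves irreducibility.

A flat class which lies in $H^{1,0}$ over an open set stays there under continuation. Such classes form a proper invariant subspace, which must be zero. The same holds for $H^{0,1}$. Finally, the Hodge components of a class fixed by a subgroup of finite index are flat by (D), so they vanish.
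\end{proof}

For $\xi\in\CC^2$ put $\Omega_\xi=\xi_1\Omega_1+\xi_2\Omega_2$, and let $\nabla$ be the Gauss--Manin connection.

\begin{prop}\label{p-gm}
For generic $h$ there is no $\xi\ne0$ with $\nabla_\xi[\Omega_\xi]\in H^{1,0}$.
\end{prop}

\begin{proof}
Let $\hat G(\lambda,\mu,\zeta)$ be the homogenization of $G+h_1\mu+h_2$, so that $\mathcal C_h$ is given by $Q=\lambda\hat G+a\zeta^4=0$. Put $e=(\xi_1\mu+\xi_2\zeta)^2$. By (G), the condition means that
\[
\lambda\zeta^2e=W'Q_\lambda+WQ_\mu+W''Q_\zeta
\]
with quadratic forms $W,W',W''$. At $\lambda=0$ this reads $W'\hat G+4a\zeta^3W''=0$. Since $ac_0\ne0$, we get $W'=\lambda K$ and $W''=\lambda M$ with $K,M$ linear. Thus
\begin{equation}\label{jac}
\zeta^2e=K(\hat G+\lambda\hat G_\lambda)+W\hat G_\mu+M(\lambda\hat G_\zeta+4a\zeta^3).
\end{equation}

Consider nonzero solutions $(e,K,W,M)$ of (\ref{jac}) in which $e(\mu,\zeta)$ is a square, possibly zero. Their existence is a Zariski closed condition on the coefficients of $Q$, invariant under rescaling of $\zeta$. If the proposition fails, such a solution exists for every $h$. Take $h=(\kappa^{-2},0)$, replace $\zeta$ by $\kappa\zeta$, and let $\kappa\to0$. With $C_3=\lambda^3C(\mu/\lambda)$ we obtain a nonzero solution of
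\[
\zeta^2e=K(D_1+\mu\zeta^2)+W(D_2+\zeta^2)+2\lambda\mu\zeta M,\qquad D_1=\partial_\lambda(\lambda C_3),\quad D_2=\partial_\mu C_3 .
\]

Expand in $\zeta$:
\[
K=K_1+K_0\zeta,\quad M=M_1+M_0\zeta,\quad W=W_2+W_1\zeta+W_0\zeta^2,\quad e=e_2\mu^2+e_1\mu\zeta+e_0\zeta^2 .
\]
The forms $D_1,D_2$ are coprime because $\lambda C_3$ has no repeated factor. So the terms free of $\zeta$ give $K_1=W_2=0$. The remaining equations are
\[
K_0D_1+W_1D_2+2\lambda\mu M_1=0,\quad e_2\mu^2=W_0D_2+2\lambda\mu M_0,\quad e_1\mu=K_0\mu+W_1,\quad e_0=W_0 .
\]
Setting $\lambda=0$ and then $\mu=0$ in the first two, we find
\[
2K_0=3e_1,\qquad e_2=3c_0e_0,\qquad c_3e_1=0,\qquad c_2e_0=0 .
\]
By (\ref{hyp}), $c_2$ and $c_3$ are not both zero, so $e_0e_1=0$. Since $e$ is a square, $e_1^2=12c_0e_0^2$, and hence $e=0$. The equations now give $K=W=M=0$, a contradiction.
\end{proof}

\subsection{Algebraicity of the separated differentials}

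The coefficients of admissible functions may be transcendental in $x$. The next statement removes this difficulty. We write $d_x$ for the differential along the level surfaces. A function $\sigma$ with $d_x\sigma\ne0$ is called \emph{basic} if the line field $\ker d_x\sigma$ on $U$ does not depend on $h$.

\begin{prop}\label{p-alg}
Let $\sigma$ be admissible and not basic, and let $\beta(\sigma,h)$ be a holomorphic function such that $\beta(\sigma(x,h),h)$ is admissible. Then $\beta$ is algebraic over $\CC(\sigma,h_1,h_2)$.
\end{prop}

\begin{proof}
If both derivatives $\partial_{h_j}\sigma$ were functions of $(\sigma,h)$, then $\partial_{h_j}d_x\sigma$ would be proportional to $d_x\sigma$, and $\sigma$ would be basic. So there is a point $(x,x',h)$ at which $\sigma(x,h)=\sigma(x',h)$ and the $h$-gradients of the two sides differ. Near it this equation defines a connected five-dimensional manifold $Z$. The projections of $Z$ to the spaces of $(x,x')$, $(x,h)$ and $(x',h)$ are submersions.

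Choose a finitely generated subfield $k\subset\mathcal M$ over $\CC$, of transcendence degree $n$, such that $\sigma$ and $\beta$ are algebraic over $k(h)$. Let $k$ and $k'$ also denote its pullbacks to $Z$ through $x$ and $x'$. Put $\eta=(h_1,h_2,\sigma,\beta)$. On $Z$, the transcendence degrees over $\CC$ satisfy
\[
\operatorname{trdeg}k(\eta)\le n+2,\qquad \operatorname{trdeg}k'(\eta)\le n+2,\qquad \operatorname{trdeg}kk'(\eta)\geq2n+1 .
\]
The last inequality holds because $x,x'$ are independent and $h$ varies along the fibres of $Z\to U\times U$. By submodularity of the transcendence degree,
\[
\operatorname{trdeg}\CC(\eta)\le2(n+2)-(2n+1)=3 .
\]
Since $h_1,h_2,\sigma$ are independent, the claim follows.
\end{proof}

\subsection{From one time to the whole Abel map}

Let $\mathcal Dt=\mathcal D_1t_1+\mathcal D_2t_2$, where the $\mathcal D_j$ are linear differential operators in $h$, at fixed $x$, with coefficients in $\CC(h)$. For a flat cycle $v$ put
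\[
\pi_{\mathcal D}(v)=\mathcal D_1\oint_v\Omega_1+\mathcal D_2\oint_v\Omega_2 .
\]
We call $\mathcal D$ \emph{nondegenerate} if $\pi_{\mathcal D}(v)\not\equiv0$ for some $v$. Any nonzero $\mathcal D$ of order zero is nondegenerate. The kernel of $\pi_{\mathcal D}$ is $\Gamma$-invariant. By Proposition \ref{p-mon}, $\pi_{\mathcal D}$ is therefore injective when $\mathcal D$ is nondegenerate.

\begin{prop}\label{p-tr}
Let $\mathcal D$ be nondegenerate and $0\le m\le2$. Suppose that
\begin{equation}\label{split}
\mathcal Dt=R+\Theta_0(h)+\sum_{k=1}^m\Theta_k(\sigma_k,h),
\end{equation}
where $R$, $\sigma_k$ and $\beta_k=\partial_\sigma\Theta_k(\sigma_k,h)$ are admissible, and the $d_x\sigma_k$ are independent. Then $m=2$ and
\[
T=T_1(\sigma_1,h)+T_2(\sigma_2,h).
\]
\end{prop}

\begin{proof}
\emph{Step 1: removing the basic terms.} For a formal sum $E=\sum n_lx^{(l)}$ of points of $U$ and a function $\chi$, write $\chi[E]=\sum n_l\,\chi(x^{(l)},h)$. Choose coordinates $(x_1,x_2)$ on $U$ in which each basic $\sigma_k$ depends only on $(x_k,h)$. Let $E$ run over the following connected family:
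\begin{itemize}
\item all differences $x-x'$, if no $\sigma_k$ is basic;
\item the differences with $x_k=x_k'$, if only $\sigma_k$ is basic;
\item the alternating sums of vertices of coordinate rectangles, if two are basic.
\end{itemize}
Evaluation on $E$ removes $\Theta_0$ and the basic terms from (\ref{split}).

For the remaining $k$, the function $\beta_k$ is algebraic by Proposition \ref{p-alg}. After a finite extension of $\CC(h)$ it defines a family of compact Riemann surfaces with meromorphic differentials $\beta_k\,d\sigma$. Let $\mathcal C'_h$ be the disjoint union of these surfaces, possibly empty, and let $\beta$ be the resulting differential on it. This family does not depend on $E$, and we may assume that it is smooth over $B$. For generic $E$ we obtain
\begin{equation}\label{chain}
\mathcal D_1\int_\gamma\Omega_1+\mathcal D_2\int_\gamma\Omega_2=\int_{\gamma'}\beta+R[E].
\end{equation}
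Here $\gamma$ and $\gamma'$ are chains on $\mathcal C_h$ and $\mathcal C'_h$. Their endpoints and $R[E]$ are algebraic in $h$.

\emph{Step 2: continuation in $h$.} Fix $E$. Pass to a finite unramified cover $S$ of a Zariski open subset of the $h$-plane. We choose it so that both families are smooth, $R[E]$ is single-valued, and the endpoints and the poles of $\beta$ are sections, any two of which are equal or disjoint.

Continuation along a loop $\ell\in\pi_1(S)$ adds cycles $\delta(\ell)$ and $\delta'(\ell)$ to $\gamma$ and $\gamma'$. The second cycle lies in the complement of the poles of $\beta$. Let $\mathbb W$ be the rational span of all pairs $(\delta(\ell),\delta'(\ell))$. It is $\pi_1(S)$-invariant, because $\delta$ and $\delta'$ are cocycles. By (\ref{chain}),
\[
\pi_{\mathcal D}(v)=\oint_{v'}\beta\qquad\mbox{for all }(v,v')\in\mathbb W .
\]

Suppose that $(v,v')\in\mathbb W$ and that $v'$ is homologous to zero on the compact curve $\mathcal C_h'$. Then $v'$ is a combination of small loops around the poles, so it is invariant. Hence $(\ell v-v,0)\in\mathbb W$ and $\pi_{\mathcal D}(\ell v-v)=0$ for all $\ell$. Thus $v$ is invariant, and $v=0$ by Proposition \ref{p-mon}.

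It follows that $v$ is an equivariant linear function of the class of $v'$ on the compact curve. By semisimplicity this function extends to an equivariant map
\[
\psi:H_1(\mathcal C'_h,\QQ)\to H_1(\mathcal C_h,\QQ),\qquad \delta(\ell)=\psi\,\delta'(\ell).
\]

\emph{Step 3: passing to the Jacobians.} By (D), the Hodge components of $\psi$ are flat. The image of a component of type $(1,-1)$ or $(-1,1)$ is a flat subspace of one Hodge summand, so it is zero by Proposition \ref{p-mon}. Thus $\psi$ respects the Hodge decomposition, and a multiple $n\psi$ comes from a homomorphism $\operatorname{Jac}\mathcal C'\to\operatorname{Jac}\mathcal C$ over $S$.

Regard $\int_\gamma$ and $\int_{\gamma'}$ as elements of the Lie algebras of the Jacobians. By Step 2,
\[
\Lambda=n\int_\gamma-\,n\psi\int_{\gamma'}
\]
is single-valued on $S$, and $\exp\Lambda$ is an algebraic section of $\operatorname{Jac}\mathcal C$. For each integer $l\ge1$, the section $\exp(\Lambda/l)$ is a holomorphic section of the finite cover formed by the $l$-division points of $\exp\Lambda$. So it is algebraic too.

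The Jacobian has no constant part by Proposition \ref{p-mon}. By (LN), the infinitely divisible section $\exp\Lambda$ is zero. Then $\Lambda$ is an invariant integral cycle, so $\Lambda=0$. We have shown that
\begin{equation}\label{aj}
T[E]=\psi\int_{\gamma'}\qquad\mbox{on }B .
\end{equation}

\emph{Step 4: varying $E$.} In flat bases over $B$, the map $\psi$ is a rational matrix, so there are countably many possibilities. For each of them (\ref{aj}) is a closed analytic condition on $E$. By Baire's theorem, a single $\psi$ serves for all $E$.

For non-basic $\sigma_k$, let $T_k(\sigma,h)$ be $\psi$ applied to the Abel map of the corresponding component of $\mathcal C'_h$. Then $T-\sum T_k(\sigma_k,h)$, with the sum over the non-basic $\sigma_k$, vanishes on every $E$. By Step 1, it is a function of $h$ plus a sum of functions of $(\sigma_k,h)$ for the basic $\sigma_k$. Finally, $d_xT$ has rank two, so $m=2$.
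\end{proof}

\section{Separation of variables}

We use the converse of Abel's theorem, due to Lie \cite{gr76}. Let four analytic arcs meet a line $L_0\subset\mathbb P^2$ transversally at distinct points, and let each arc carry a nonzero holomorphic differential. Pull these back to the space of lines $L$ near $L_0$ through the intersection points. If the sum of the pullbacks is zero, then the four arcs lie on a curve of degree four.

\begin{prop}\label{p-web}
Let $\sigma_1,\sigma_2$ be admissible and independent on the level surfaces, and let $t_1=\Theta_1(\sigma_1,h)+\Theta_2(\sigma_2,h)$. After renumbering, either $\sigma_k=\sigma_k(\lambda_k,h)$ for both $k$, or $\sigma_k=\sigma_k(\tilde\lambda_k,h)$ for both $k$.
\end{prop}

\begin{proof}
The derivatives $\partial_\sigma\Theta_k$ are entries of the inverse of the matrix $(X_j\sigma_k)$, so they are admissible. Proposition \ref{p-tr} gives, on each level surface,
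\begin{equation}\label{abel}
T_1'(\sigma_1)\,d\sigma_1+T_2'(\sigma_2)\,d\sigma_2=\Omega(z_1)+\Omega(z_2),\qquad\Omega=(\Omega_1,\Omega_2,\Omega_3).
\end{equation}
Projectively $\Omega(z)$ is the point $z$ of the plane containing $\mathcal C_h$. So the image of $d_xT$ is the line $L=z_1z_2$, and this line also contains the distinct points $g_k=[T_k'(\sigma_k)]$. The line $L$ is a local coordinate on the level surface. It fills an open subset of the dual plane, so neither $g_k$ is constant.

Suppose first that one of the $g_k$ coincides identically with one of the $z_l$, say $g_1=z_1$. Then $\sigma_1$ and $\lambda_1$ have the same level curves. The map $d_xT$ sends their tangent direction both to $g_2$ and to $z_2$. Hence $g_2=z_2$, and the first alternative holds.

Otherwise $g_1,g_2,z_1,z_2$ are generically distinct and describe four arcs transversal to $L$. A generic linear functional applied to (\ref{abel}) gives the hypothesis of Lie's theorem. The resulting quartic contains an arc of the irreducible quartic $\mathcal C_h$, so it is $\mathcal C_h$. Thus $\{g_1,g_2\}=\{\tilde z_1,\tilde z_2\}$, and the second alternative holds.

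Each alternative, with a fixed numbering, is a closed analytic condition on $h$. So one of them holds on all of $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-sep}]
From $\omega=\sum dp_k\wedge dq_k$ and $p_k=p_k(q_k,h)$ we get
\[
d_xt_1=\sum_k\partial_{h_1}p_k(q_k,h)\,d_xq_k .
\]
So Proposition \ref{p-web} applies with $\sigma_k=q_k$ and gives the first assertion.

In the real case the fields $X_j$ are real, and $\tilde{\mathcal A}$ is the complex conjugate of $\mathcal A$. Conjugation exchanges the pairs of slopes $\{\mu_1,\mu_2\}$ and $\{\tilde\mu_1,\tilde\mu_2\}$. These pairs differ, because $s_2\ne\tilde s_2$. So neither coordinate net is invariant under conjugation, whereas the net of two real or two conjugate coordinates would be.

For nonconstant $f$, the eigendirections of the recursion operator of $P_f$ or $\tilde P_f$ on a level surface form one of these two nets. So neither bivector is real, and the last assertion follows from Proposition \ref{p-main}, which is proved below.
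\end{proof}

\section{Completeness of the list}

We now prove Proposition \ref{p-main}. Let $P'$ be a solution and put $\omega'=\omega(N\cdot,\cdot)$. Equations (\ref{main}) say that $\omega'$ is closed, that $N$ has zero Nijenhuis torsion, and that $\omega'$ vanishes on the level surfaces \cite{fp}. Hence locally $\omega'=dh_1\wedge dy_1+dh_2\wedge dy_2$ for some functions $y_1,y_2$, and
\[
NX_i=\sum_jF_{ij}X_j,\qquad N^*dh_i=\sum_jF_{ij}\,dh_j,\qquad F_{ij}=\frac{\partial y_j}{\partial t_i}\in\mathcal F .
\]
Here $F$ is the control matrix. With $t=(t_1,t_2)$ and $y=(y_1,y_2)$, on each level surface
\begin{equation}\label{dy}
dy=dt\circ N .
\end{equation}
We use two standard properties of Nijenhuis operators near a generic point \cite{bkm}. Every eigenvalue $\varepsilon$ satisfies $N^*d\varepsilon=\varepsilon\,d\varepsilon$, and the generalized eigenspaces form integrable distributions.

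\subsection{Control matrix depending only on the integrals}\label{s-const}

Suppose that $F=F(h)$. It is rational in $h$ by Proposition \ref{p-int}, and $y_j=\sum_iF_{ij}t_i+y_j^0(h)$. The value of $\omega'$ on $\partial_{h_1},\partial_{h_2}$ at fixed $x$ is admissible and equals $\partial_{h_2}y_1-\partial_{h_1}y_2$. Therefore
\[
\mathcal Dt=\sum_i\bigl(\partial_{h_2}(F_{i1}t_i)-\partial_{h_1}(F_{i2}t_i)\bigr)
\]
has the form (\ref{split}) with $m=0$. By Proposition \ref{p-tr}, $\mathcal D$ is degenerate.

Define the vector of actions $I:B\to H^1(\mathcal C_h,\CC)\cong\CC^6$ by $dI=[\Omega_1]\,dh_1+[\Omega_2]\,dh_2$. Degeneracy of $\mathcal D$ means that
\begin{equation}\label{act}
d(N^*dI)=0 .
\end{equation}
There are three possibilities.

\emph{$F$ is scalar}, $F=\varepsilon(h)\,\mathrm{Id}$. Then (\ref{act}) reads $d\varepsilon\wedge dI=0$. The classes $[\Omega_1],[\Omega_2]$ are independent, so $\varepsilon$ is constant. The form $\omega'-\varepsilon\omega$ is annihilated by both $X_j$, so it equals $g\,dH_1\wedge dH_2$ with $g\in\mathcal F$. It is closed, so $g$ is an integral. By Proposition \ref{p-int}, $P'$ has the form (\ref{triv}).

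\emph{$F$ is a Jordan block.} Then $N^*dI=\varepsilon\,dI+(\partial_\xi I)\,\theta$, where $\xi$ is a nonzero vector field on $B$ and $\theta$ is a nonzero one-form with $\theta(\xi)=0$. Contracting (\ref{act}) with $\xi$ shows that $\partial_\xi^2I$ is a combination of first derivatives of $I$. So $\nabla_\xi[\Omega_\xi]\in H^{1,0}$, contrary to Proposition \ref{p-gm}.

\emph{$F$ has distinct eigenvalues} $\varepsilon_1,\varepsilon_2$. Choose coordinates $v_1,v_2$ on $B$ with $N^*dv_k=\varepsilon_k\,dv_k$. Then $\varepsilon_k=\varepsilon_k(v_k)$, and (\ref{act}) becomes $\partial_{v_1}\partial_{v_2}I=0$. Hence $I=I_1(v_1)+I_2(v_2)$.

Let $V_k\ne0$ be the span of all values of $I_k'$. For any $v_1,v_2$, the classes $I_1'(v_1)$ and $I_2'(v_2)$ are holomorphic on one and the same curve. So $V_1$ and $V_2$ are orthogonal for the intersection form. Also, $V_k$ is spanned by the classes $[\Omega_\xi]$ with $\xi$ in the $k$-th eigendirection. Since $F$ is rational, $\Gamma$ permutes $V_1$ and $V_2$.

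By irreducibility $V_1+V_2$ is the whole space. Orthogonality then implies that the sum is direct and that both summands are symplectic. Neither is invariant, so $\Gamma$ exchanges them, and both have dimension three. A symplectic space cannot have odd dimension, so this case does not occur.

\subsection{A double eigenvalue}

From now on $F$ is not constant on the level surfaces. We work on these surfaces and treat $h$ as a parameter. If a slope $\rho$ is identically infinite, the expression $t_1-\rho t_2$ is to be read as $t_2$.

The matrix $F$ is not scalar, since $dy=\varepsilon\,dt$ forces $\varepsilon$ to be constant. Suppose that it is a Jordan block. Its eigenvalue $\varepsilon$ and the slope $\rho$ of its eigendirection belong to $\mathcal F$. Choose coordinates $(u,v)$ on the surface with $N\partial_v=\varepsilon\partial_v$ and $N\partial_u=\varepsilon\partial_u+\partial_v$. The relation $N^*d\varepsilon=\varepsilon\,d\varepsilon$ gives $\varepsilon=\varepsilon(u)$. By (\ref{dy}),
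\[
y_v=\varepsilon t_v,\qquad y_u=\varepsilon t_u+t_v,\qquad\mbox{whence}\qquad t_{vv}=\varepsilon'(u)\,t_v .
\]
So $\rho$ and $\tau=t_1-\rho t_2$ depend only on $u$ and $h$.

Let $\rho$ be nonconstant on the surfaces, and write $\tau=\Theta(\rho,h)$. Applying $X_1$ twice, we find
\[
t_2=R-\partial_\rho\Theta,\qquad \partial_\rho^2\Theta=R\,X_1R,\qquad\mbox{where}\quad R=1/X_1\rho\in\mathcal F .
\]
This has the form (\ref{split}) with $m=1$, contrary to Proposition \ref{p-tr}.

Let now $\rho=\rho(h)$. It is rational by Proposition \ref{p-int}. If $\varepsilon$ is nonconstant on the surfaces, put $\sigma=\varepsilon$. Otherwise
\[
N=\varepsilon+\sigma\,d\tau\otimes(\rho X_1+X_2)
\]
on the surfaces, with a nonconstant $\sigma\in\mathcal F$; for infinite $\rho$ the vector is $X_1$. In this case (\ref{dy}) gives $d\sigma\wedge d\tau=0$. In both cases $\tau=\Theta(\sigma,h)$, and $\partial_\sigma\Theta=X_j\tau/X_j\sigma$ is admissible. This again contradicts Proposition \ref{p-tr}.

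\subsection{Simple eigenvalues}

It remains to consider $F$ with distinct eigenvalues $\varepsilon_1,\varepsilon_2$. Let $\rho_k$ be the slopes of its eigendirections. Choose coordinates $u_1,u_2$ on the level surfaces with $N\partial_{u_k}=\varepsilon_k\partial_{u_k}$. Then $\varepsilon_k=\varepsilon_k(u_k)$, and (\ref{dy}) gives $\partial_{u_1}\partial_{u_2}t=0$. So $t$ is a sum of a function of $u_1$ and a function of $u_2$, and $\rho_k=\rho_k(u_k)$.

Both pairs $(\varepsilon_k,\rho_k)$ are nonconstant on the surfaces. Indeed, at least one is, say the first; let $\sigma_1$ be a nonconstant member of it. Suppose that the second pair is constant. Then no automorphism over $\mathcal F$ can exchange the two pairs, since it would commute with the $X_j$. So $\rho_2\in\mathcal F$ or $\rho_2=\infty$, and $\rho_2$ is rational in $h$. But then $t_1-\rho_2t_2=\Theta(\sigma_1,h)$, which contradicts Proposition \ref{p-tr} as before.

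Apply Proposition \ref{p-web} to nonconstant members $\sigma_k$ of the two pairs. It gives $\rho_k=\mu_k$ or $\rho_k=\tilde\mu_k$. The two cases are symmetric, so let $\rho_k=\mu_k$. Then
\[
\varepsilon_k=F_{22}+\mu_kF_{12}\in\mathcal F(\sqrt\Delta),\qquad \Delta=s_1^2-4s_2=(\lambda_1-\lambda_2)^2 .
\]
As a polynomial in the momenta, $\Delta$ is a product of two distinct linear factors. The automorphism $\iota:\sqrt\Delta\to-\sqrt\Delta$ exchanges $z_1$ with $z_2$, and $\varepsilon_1$ with $\varepsilon_2$.

We now know the eigendirections along the level surfaces, and must recover $N$ on the whole tangent space. The operator $N$ is self-adjoint for $\omega$. Its two generalized eigenspaces are therefore orthogonal symplectic planes, on each of which it is scalar. Let $\Pi_k$ be the projectors and put $\omega_k'=\omega(\Pi_k\cdot,\cdot)$. These forms are closed, because the eigenspaces are integrable and $\omega$ is closed.

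The forms $\omega_k'$ and $\omega_k$ have the same contractions with $X_1$ and $X_2$. Hence
\[
\omega_1'-\omega_1=\omega_2-\omega_2'=g\,dH_1\wedge dH_2,
\]
where $g\in\mathcal F(\sqrt\Delta)$ is constant on the level surfaces. Applying $\iota$ shows that $\iota g=-g$, so $g=\varrho\sqrt\Delta$ with $\varrho\in\mathcal F$. By Proposition \ref{p-int}, $g^2=\varrho^2\Delta$ is a rational function of $H_1,H_2$.

If $g\neq0$, this function has a zero or a pole along $\Delta=0$. Then $H$ maps an open piece of the hypersurface $\Delta=0$ into a curve. But in the variables $(w,p_\phi,s_1,s_2)$ the map $H$ is rational and this hypersurface is irreducible. It contains the pairs $z_1=z_2$ on every smooth $\mathcal C_h$, so it dominates the $h$-plane. Therefore $g=0$.

Thus $\omega'=\varepsilon_1\omega_1+\varepsilon_2\omega_2$, and $N^*d\varepsilon_1=\varepsilon_1d\varepsilon_1$ gives $\varepsilon_1=f(\lambda_1,\mu_1)$ for an analytic germ $f$. For fixed $x$ we have
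\begin{equation}\label{cover}
p_\phi=\mu_1-w\lambda_1,\qquad s_1=\lambda_1+s_2/\lambda_1,
\end{equation}
so that $\CC(p_w,p_\phi,\sqrt\Delta)=\CC(\lambda_1,\mu_1)$. Taking a generic $x$, we see that $f$ is rational. Applying $\iota$ gives $\varepsilon_2=f(\lambda_2,\mu_2)$. Hence $P'=P_f$, and $f$ is nonconstant because $\varepsilon_1\ne\varepsilon_2$.

The three classes are disjoint. The first has a single eigenvalue, and the other two have different pairs of slopes.

\subsection{Polynomial solutions}

For the solutions (\ref{triv}) the criterion follows from Proposition \ref{p-int}. If $f\in\CC[\lambda,\lambda^{-1},\mu]$, then $f_0,f_1$ are polynomial in the momenta, because $\lambda^{-1}\equiv(s_1-\lambda)/s_2$ modulo $\mathcal A$. So $P_f$ is polynomial by (\ref{Pf}).

Conversely, let $P_f$ be polynomial and fix a generic $x$. The eigenvalue $f(\lambda_1,\mu_1)$ is integral over $\CC[p_w,p_\phi]$. By (\ref{cover}), this ring lies in $\CC[\lambda_1,\lambda_1^{-1},\mu_1]$, which is integrally closed. So $f\in\CC[\lambda,\lambda^{-1},\mu]$. The same argument applies to $\tilde P_f$, and Proposition \ref{p-main} is proved.\qed

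\section{Conclusion}

For the systems (\ref{H}) satisfying (\ref{hyp}), the solutions of (\ref{main}) rational in the momenta are the trivial bivectors (\ref{triv}), the bivectors (\ref{Pf}), and their images under the tilde involution. Every separation with coordinates algebraic in the momenta induces one of two conjugate nets on the level surfaces. For the Goryachev and Dullin--Matveev systems, complex variables are therefore unavoidable in this class.

We have not treated polynomials $C$ with multiple roots, where the statement can fail by Remark \ref{r-gc}, or the family $q=0$ of \cite{val}.

\end{document}
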